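\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A converse to the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numerical Lefschetz algebra of a projective variety records the intersection numbers of its divisor classes. We classify these algebras in every dimension: the Hodge index theorem is the only constraint. We also show that one invertible linear substitution, depending only on the degree and the number of variables, turns every Lorentzian polynomial into a volume polynomial.
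\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible complex projective variety of dimension $d\ge 2$, and write $N^1(X)$ for its space of $\Q$-Cartier $\Q$-divisors modulo numerical equivalence. Following Huh and Wang \cite{HW}, we consider the \emph{Lefschetz algebra}
\[
L^*(X)\subseteq IH^{2*}(X,\Q),
\]
whose elements are the polynomials in first Chern classes of line bundles. For smooth $X$, the algebra $\mathrm{Alg}^*(X)$ of all algebraic cohomology classes is expected to inherit Poincar\'e duality, the hard Lefschetz theorem, and the Hodge--Riemann relations from cohomology. Kaveh asked whether the first two are inherited by $L^*(X)$ \cite{Kaveh}, and Huh and Wang showed that they are not. Their examples leave open what does constrain the products of divisor classes.

For a graded algebra $R^*$ with a nonzero linear form $\int$ on $R^d$, let $\overline{R}{}^*$ be the quotient by the radical of the pairing $(x,y)\mapsto\int xy$. We call $\overline{L}{}^*(X)$ the \emph{numerical Lefschetz algebra} of $X$. To know it, together with $\int$, is the same as to know the \emph{intersection form}
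\[
N^1(X)\longrightarrow\Q,\qquad D\longmapsto\int_X D^d;
\]
see \cite[Theorem 1.1]{Kaveh}. The algebra $A^*=\overline{L}{}^*(X)$ satisfies Poincar\'e duality and the Hodge index theorem:
\begin{enumerate}[(1)]\itemsep 3pt
\item[(PD)] For every $k$, the pairing
\[
A^k\times A^{d-k}\longrightarrow\Q,\qquad (x,y)\longmapsto\int xy
\]
is perfect.
\item[(HI)] For some $\omega\in A^1$ with $\int\omega^d>0$, the pairing
\[
A^1\times A^1\longrightarrow\Q,\qquad (x,y)\longmapsto\int\omega^{d-2}xy
\]
has signature $(1,\dim A^1-1)$.
\end{enumerate}
We prove that there is no other condition, even in a fixed birational class.

\begin{theorem}\label{Main}
Let $Y$ be a complex projective variety of dimension $d\ge2$. Let $A^*$ be a finite-dimensional commutative graded $\Q$-algebra generated by $A^1$, with a nonzero linear form $\int$ on $A^d$. The following are equivalent, where isomorphisms are required to preserve $\int$.
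\begin{enumerate}[(1)]\itemsep 3pt
\item $A^*\simeq\overline{L}{}^*(X)$ for some complex projective variety $X$ of dimension $d$.
\item $A^*$ satisfies (PD) and (HI).
\item $A^*\simeq\overline{L}{}^*(X)$ for some normal projective variety $X$ that is birational to $Y$ and has at most one singular point.
\end{enumerate}
In (3), any given $\omega$ as in (HI) can be made ample.
\end{theorem}

Thus the intersection numbers that involve three or more primitive divisor classes can be prescribed at will. For example, the rational Chow ring of a loopless matroid of rank $d+1$ satisfies (PD) and (HI) by \cite{AHK}. It is therefore the numerical Lefschetz algebra of a rational variety, whether or not the matroid is realizable. We show in Proposition \ref{NoSmooth} that the singular point cannot always be avoided when $d\ge4$. We do not classify the algebras that come from smooth varieties.

The construction is uniform enough to apply to the realization problem for volume polynomials, surveyed in \cite{Huh}. Volume polynomials of nef divisors and of convex bodies are Lorentzian \cite[Section 4]{BH}, and the converse is false. It becomes true after a fixed change of coordinates.

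\begin{theorem}\label{Universal}
Fix $n\ge1$, $d\ge2$, and an algebraically closed field. There are a smooth projective toric variety $T$ of dimension $d$ and a positive integer $\tau$ with the following property. For every nonzero Lorentzian polynomial $f$ of degree $d$ in $n$ variables, there are ample $\R$-divisors $D_1,\ldots,D_n$ on $T$ such that
\[
f(x_1+\tau s,\ldots,x_n+\tau s)=\int_T(x_1D_1+\cdots+x_nD_n)^d,\qquad s=x_1+\cdots+x_n.
\]
If $f$ has rational coefficients, the $D_i$ can be taken to be $\Q$-divisors.
\end{theorem}

Equivalently, the left-hand side is $\mathrm{vol}(x_1P_1+\cdots+x_nP_n)$ for simple polytopes $P_i\subseteq\R^d$ whose common normal fan does not depend on $f$. Since the substitution is invertible, no coordinate-free property distinguishes volume polynomials from Lorentzian polynomials. In particular, the two classes give the same projective hypersurfaces and the same Gorenstein algebras.

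There is also a statement for cycles of all codimensions on smooth varieties.

\begin{corollary}\label{Subalgebras}
Let $A^*$ be a finite-dimensional commutative graded $\Q$-algebra with $A^0=\Q$ and a nonzero linear form $\int$ on $A^d$, where $d\ge 2$. Then $A^*$ satisfies (PD) and (HI) if and only if $A^*\simeq\overline{R}{}^*$ for a graded subalgebra $R^*\subseteq\mathrm{Alg}^*(X)$ containing an ample class, where $X$ is a smooth complex projective variety of dimension $d$. One may take $X$ to be toric.
\end{corollary}

Earlier converses to the Hodge index and Alexandrov--Fenchel inequalities concern small $n$ or $d$, where no substitution is needed. Every Lorentzian polynomial is a volume polynomial of convex bodies when $n=2$ \cite{Shephard} or $(n,d)=(3,2)$ \cite{Heine}, and for no other $n,d\ge2$ \cite{Menges}. Every rational Lorentzian quadratic form comes, up to a multiple, from nef divisors on a surface \cite[Theorem 1.8]{HHMWW}. In higher dimensions, nef divisors satisfy inequalities that Lorentzian polynomials do not \cite{HMWX}; see also \cite{Zeng}. The question of which cubic forms come from threefolds goes back to Okonek and Van de Ven \cite{OV}. The closest precedent for Theorem \ref{Main} is the theorem of Ayzenberg and Masuda that every Poincar\'e duality algebra generated in its lowest positive degree comes from a multi-fan \cite{AM}. Multi-fans have signed weights and overlapping cones, so that theorem involves no positivity and produces no projective variety.

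In Section \ref{Divisors}, we realize a given form on a subspace of $N^1(X)$ by blowing up disjoint centers with trivial normal bundles. In Section \ref{Lorentzian}, we prove an estimate for Lorentzian polynomials and deduce Theorem \ref{Universal}. In Section \ref{Exact}, we remove all unwanted divisor classes by contracting one curve and deduce Theorem \ref{Main}. Section \ref{Sharp} gives the example with no smooth model.

\section{Divisors with prescribed intersection numbers}\label{Divisors}

Throughout, $d\ge2$, varieties are reduced and irreducible, and $\K$ is either $\Q$ or $\R$. We use the same letter for a form and for its polarization, so that $F(v)=F(v,\ldots,v)$.

Let $W$ be a smooth projective variety of dimension $d$ over an algebraically closed field. A \emph{system of $N$ centers} on $W$ is a collection of pairwise disjoint nonempty smooth closed subschemes
\[
Z_{c,j}\subseteq W,\qquad 2\le c\le d,\quad 1\le j\le N,
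\]
such that $Z_{c,j}$ has pure codimension $c$, has trivial normal bundle, and has numerical class independent of $j$.

\begin{lemma}\label{Centers}
Let $N$ be a positive integer.
\begin{enumerate}[(1)]\itemsep 3pt
\item Some smooth projective toric variety of dimension $d$ has a system of $N$ torus-invariant centers.
\item Every complex projective variety of dimension $d$ is birational to a smooth projective variety with a system of $N$ centers.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a smooth projective toric surface $S$ with $(d-1)N$ distinct fixed points $p_{c,j}$, and set
\[
W=S\times(\PP^1)^{d-2},\qquad Z_{c,j}=\{p_{c,j}\}\times\{0\}^{c-2}\times(\PP^1)^{d-c}.
\]
For (2), choose a smooth projective model $W$ with a surjective morphism to $(\PP^1)^d$, and compose with the projection to the first $c$ factors. Let the $Z_{c,j}$ be fibers of $W\to(\PP^1)^c$ over general points whose first coordinates are pairwise distinct.
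\end{proof}

Let $Z$ be a center of codimension $c$. The blowup of $W$ along $Z$ has exceptional divisor $E\simeq Z\times\PP^{c-1}$. When $c\ge4$, we may next blow up $Z\times\PP^1\subseteq E$, where $\PP^1$ is a line. We write $E'$ for the new exceptional divisor, and we suppress pullbacks, so that $E$ stands for the total transform. A \emph{modification} of $W$ is the result of performing the first blowup, or both, over some of the centers. In case (1) of Lemma \ref{Centers} we use coordinate lines, and the modifications are toric.

Fix an ample class $H$ on $W$, and put $\nu_c=\binom dc\int_ZH^{d-c}>0$.

\begin{lemma}\label{Formula}
We have
\[
\int(tH-aE)^d=t^d\int H^d-\nu_c\,t^{d-c}a^c,
\]
and, when $c\ge4$,
\[
\int(tH-aE-bE')^d=t^d\int H^d-\nu_c\,t^{d-c}\big(a^c+c\,ab^{c-1}-(c-3)b^c\big).
\]
\end{lemma}

\begin{proof}
For $k\ge1$, the class $(-E)^k$ pushes forward to minus the $(d-k)$-dimensional part of the Segre class of $Z$ \cite[Corollary 4.2.2]{Fulton}. This Segre class is $[Z]$, which gives the first formula.

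Let $Z'=Z\times\PP^1$, and let $p$ be the class of $Z\times\text{point}$ on $Z'$. The normal bundle of $Z'$ is an extension of $\mathcal{O}(-1)$ by $\mathcal{O}(1)^{\oplus(c-2)}$, so its Segre class is $(1-(c-3)p)\cap[Z']$. The class $tH-aE$ restricts to $tH+ap$ on $Z'$. Hence the second blowup subtracts
\[
\binom d{c-1}b^{c-1}\int_{Z'}(tH+ap)^{d-c+1}-(c-3)\binom dc b^c\int_{Z'}(tH+ap)^{d-c}p.
\]
Since $(d-c+1)\binom d{c-1}=c\binom dc$, this equals $\nu_c\,t^{d-c}(c\,ab^{c-1}-(c-3)b^c)$.
\end{proof}

The second blowup is there for the sign of the last term, which the first cannot produce when $c$ is even.

\begin{proposition}\label{RankOne}
Let $k$ be a positive integer, and suppose that $W$ has a system of $3k(2^d+1)$ centers. There are a modification $X$ of $W$ and a rational number $\varepsilon>0$ with the following property.

Let $t,\ell_1,\ldots,\ell_k$ be linear forms on a $\K$-vector space $V$. For $1\le i\le k$, let $w_i\in\K$ satisfy $0<w_i\le\varepsilon$, and let $p_i\in\K[u]$ have degree at most $d$ and coefficients in $[-\varepsilon,\varepsilon]$. Then there is a linear map $\varphi:V\to N^1(X)_\K$ such that
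\[
\int_X\varphi^d=\Big(\int_WH^d\Big)\,t^d\Big(1-\sum_{i=1}^kw_i\big(5+u_i^2+p_i(u_i)\big)\Big),\qquad u_i=\ell_i/t,
\]
and $\varphi(v)$ is ample for every $v\in V_\R$ with $t(v)=1$ and $|\ell_i(v)|\le1$ for all $i$.
\end{proposition}

\begin{proof}
We use the following $2d-1$ types of exceptional classes $R(t,\ell)$ over a center of codimension $c\le d$. The integer $M$ is chosen below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{codimension}&-R(t,\ell)&\psi(u)\\ \hline
c=2&tE&1\\
c=2&(2t\pm\ell)E&(2\pm u)^2\\
c\ge3&(2t+\ell)E&(2+u)^c\\
c=3&(2t-\ell)E&(2-u)^3\\
c\ge4&MtE+(2t+\ell)E'&M^c+cM(2+u)^{c-1}-(c-3)(2+u)^c
\end{array}
\]
By Lemma \ref{Formula}, for every scalar $s$,
\begin{equation}\label{Block}
\int\big(tH+sR(t,\ell)\big)^d=t^d\int H^d-\nu_c\,s^c\,t^d\,\psi(\ell/t).
\end{equation}
To each pair $(i,\psi)$, assign $2^d+1$ centers of the corresponding codimension, using no center twice. Number the assigned centers by $j=1,\ldots,J$, and let $i(j)$ be the index to which the $j$-th belongs. Let $W_j$ be the modification over the $j$-th center required by its type, and let $R_j(t,\ell)$ be the class on $W_j$ given by the table. Define $X$ to be the fiber product of the $W_j$ over $W$.

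Take $M$ so large that each $R_j(1,\pm1)$ is relatively ample over $W$. By convexity, there is $s_0>0$ such that $H+sR_j(1,u)$ is ample on $W_j$ for all $j$, all $0<s\le s_0$, and all $|u|\le1$. As $X$ is closed in $\prod_jW_j$, averaging shows that
\[
\varphi=tH+\sum_{j=1}^Js_jR_j(t,\ell_{i(j)})
\]
has the asserted ampleness property whenever $0<s_j\le s_0/J$ for all $j$. It remains to choose the $s_j$.

We claim that, for small $\varepsilon$, there are expressions
\[
5+u^2+p_i(u)=\sum_\psi\lambda_{i,\psi}\,\psi(u),\qquad\lambda_{i,\psi}\in\K,\quad 0<\lambda_{i,\psi}\le2.
\]
For each $3\le c\le d$, the table has two polynomials of degree $c$, and their leading coefficients have opposite signs. Taking $c=d,d-1,\ldots,3$ in turn, we match the coefficient of $u^c$ by giving both of them positive coefficients of size $O(\varepsilon)$. What remains has degree at most $2$ and is within $O(\varepsilon)$ of
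\[
5+u^2=1+\tfrac12(2+u)^2+\tfrac12(2-u)^2.
\]
Since $1$, $(2+u)^2$, $(2-u)^2$ form a basis of the polynomials of degree at most $2$, the claim follows.

For $2\le c\le d$, every sufficiently large integer is a sum of exactly $2^d+1$ $c$-th powers of positive integers \cite[Chapter 2]{Vaughan}. Scaling by $c$-th powers, we see that every positive element of $\K$ is a sum of exactly $2^d+1$ $c$-th powers of positive elements of $\K$. So we may choose positive $s_j\in\K$ with
\[
\nu_c\sum_{j\text{ assigned to }(i,\psi)}s_j^c=w_i\,\lambda_{i,\psi}\int_WH^d\qquad\text{for all }(i,\psi).
\]
If $\varepsilon$ is small enough, then every $s_j$ is at most $s_0/J$. Exceptional classes over distinct centers have product zero, so the contributions in \eqref{Block} add up to the stated formula.
\end{proof}

In the next statement, the quadratic form $q$ may be degenerate, and $\eta$ does not depend on $q$. This uniformity is what Theorem \ref{Universal} requires. We write $e_1,\ldots,e_m$ for the standard basis of $\K^m$.

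\begin{proposition}\label{Realize}
For every $m\ge0$ there is $N=N(m,d)$ such that, if $W$ has a system of $N$ centers, there are a modification $X$ of $W$ and a number $\eta>0$ with the following property. Let
\[
F(t,x)=t^d-t^{d-2}q(x)+\sum_{c=3}^dt^{d-c}P_c(x)
\]
be a form of degree $d$ on $\K\oplus\K^m$. Suppose that $q$ is positive semidefinite, and that
\begin{equation}\label{Small}
q(e_i)\le\eta\quad\text{and}\quad|P_c(e_{i_1},\ldots,e_{i_{c-2}},x,x)|\le\eta\,q(x)
\end{equation}
for all indices and all $x\in\R^m$. Then, for every positive $\gamma\in\K$, there is a linear map $\varphi:\K\oplus\K^m\to N^1(X)_\K$ such that $\int_X\varphi^d=\gamma F$ and $\varphi(1,x)$ is ample for all $x$ in the cube $[-1,1]^m$.
\end{proposition}

\begin{proof}
Let $k=m+1+\sum_{c=3}^d(2m)^c$ and $N=3k(2^d+1)$, and take $X$ and $\varepsilon$ from Proposition \ref{RankOne}. The implied constants below depend only on $m$, $d$, and $\varepsilon$.

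We first diagonalize $q$ by completing squares, each time pivoting on the largest diagonal entry. After a permutation of the coordinates, this gives an expression over $\K$
\begin{equation}\label{Pivot}
q=\sum_{i=1}^m\delta_iy_i^2,\qquad\eta\ge\delta_1\ge\cdots\ge\delta_m\ge0,\qquad y_i=x_i+\sum_{j>i}\lambda_{ij}x_j,\quad|\lambda_{ij}|\le1.
\end{equation}
Indeed, no entry of a positive semidefinite matrix exceeds the largest diagonal entry in absolute value, and passing to the Schur complement does not increase the diagonal entries. Note that $|y_i|\le m$ on the cube. The basis $f_1,\ldots,f_m$ dual to $y_1,\ldots,y_m$ has bounded coordinates, and $q(f_i)=\delta_i$.

If a symmetric bilinear form $B$ satisfies $|B(x,x)|\le q(x)$ for all $x$, then polarization and scaling give $B(x,x')^2\le q(x)q(x')$. Hence \eqref{Small} shows that the coefficient in $P_c$ of the monomial
\[
y_{i_1}\cdots y_{i_{c-2}}\,y_a\,y_b,\qquad i_1\le\cdots\le i_{c-2}\le a\le b,
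\]
is $O(\eta\sqrt{\delta_a\delta_b})$. Suppose this coefficient is nonzero, so that $\delta_b>0$. Choose a rational number $\rho$ between $\frac12\sqrt{\delta_b/\delta_a}$ and $\sqrt{\delta_b/\delta_a}$, and set
\[
(z_1,\ldots,z_c)=(y_{i_1},\ldots,y_{i_{c-2}},y_a,\rho y_b).
\]
The term under consideration is $O(\eta\delta_a)\,z_1\cdots z_c$. For every $j$, we have $\delta_az_j^2\le q$ everywhere and $|z_j|\le m$ on the cube. Now use the identity
\[
z_1\cdots z_c=\frac{(cm)^c}{2^c\,c!}\sum_{\sigma\in\{\pm1\}^c}\sigma_1\cdots\sigma_c\,\ell_\sigma^c,\qquad\ell_\sigma=\frac{\sigma_1z_1+\cdots+\sigma_cz_c}{cm}.
\]
Here $\delta_a\ell_\sigma^2\le q$ everywhere and $|\ell_\sigma|\le1$ on the cube. Collecting all monomials, we get
\[
\sum_{c=3}^dt^{d-c}P_c=\sum_{i\in I}\theta_i\,t^{d-c_i}\ell_i^{c_i},\qquad|I|\le k-m-1,
\]
where $0\ne\theta_i=O(\eta^2)$, $|\theta_i|\ell_i^2\le O(\eta)\,q$, and $|\ell_i|\le1$ on the cube.

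For $i\in I$, put $w_i=|\theta_i|/\varepsilon$ and $p_i=-(\theta_i/w_i)u^{c_i}$. If $\eta$ is small, the form
\[
q'=q-\sum_{i\in I}w_i\ell_i^2
\]
satisfies $0\le q'\le q$. Applying \eqref{Pivot} to $q'$, write it as a sum of at most $m$ further terms $w_i\ell_i^2$, with $0<w_i=O(\eta)$ and $|\ell_i|\le1$ on the cube. Put $p_i=0$ for these indices. At least one of the $k$ indices is still unused. For the unused indices, put $\ell_i=0$ and $p_i=0$, and let $w_i$ be small and positive. Writing $w=5\sum_{i=1}^kw_i$, we obtain
\[
F=(1+w)\,t^d\Big(1-\sum_{i=1}^k\frac{w_i}{1+w}\big(5+u_i^2+p_i(u_i)\big)\Big),\qquad u_i=\ell_i/t.
\]
The $d$-th powers of positive rationals are dense in $\R_{>0}$. We may therefore choose the weights at the unused indices so that $\gamma(1+w)=\kappa^d\int_WH^d$ for some positive $\kappa\in\K$. For small $\eta$, all the weights are at most $\varepsilon$, and we take $\kappa$ times the map provided by Proposition \ref{RankOne}.
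\end{proof}

We say that a form $F$ of degree $d$ on a finite-dimensional $\Q$-vector space $V$ \emph{satisfies (HI) at} $\omega\in V$ if $F(\omega)>0$ and $F(-,-,\omega,\ldots,\omega)$ has signature $(1,\dim V-1)$.

\begin{proposition}\label{Local}
Suppose that $F$ satisfies (HI) at $\omega$. There are a smooth complex projective variety $X$ of dimension $d$ and an open cone $\Omega\subseteq V_\R$ containing $\omega$ with the following property. For every rational form $G$ sufficiently close to $F$, there is a linear map $\varphi:V\to N^1(X)$ such that $\int_X\varphi^d=G$ and $\varphi(\Omega)$ consists of ample classes. We may take $X$ to be toric, or to be birational to any given variety of dimension $d$.
\end{proposition}

\begin{proof}
Let $t_G(v)=G(v,\omega,\ldots,\omega)/G(\omega)$. Choose a basis $h_1,\ldots,h_m$ of $\ker t_F$, and put $h_i^G=h_i-t_G(h_i)\omega$. For rational $r>0$, we have
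\[
\frac1{G(\omega)}\,G\Big(t\omega+r\sum_{i=1}^mx_ih_i^G\Big)=t^d-t^{d-2}r^2q_G(x)+\sum_{c=3}^dt^{d-c}r^cP_{c,G}(x).
\]
The forms $q_G$ and $P_{c,G}$ depend continuously on $G$, and $q_F$ is positive definite. Hence one small value of $r$ ensures \eqref{Small} for all $G$ near $F$. Apply Proposition \ref{Realize} with $\gamma=G(\omega)$ and with $W$ as in Lemma \ref{Centers}. The resulting $\varphi$ is ample on the cone $\{t>0,\ |x_i|<t\}$, which contains a fixed neighborhood of $\omega$ for all $G$ near $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Subalgebras}]
If $R^1$ contains an ample class $\omega$, the Hodge index theorem shows that $\int\omega^{d-2}xy$ has signature $(1,\dim R^1-1)$ on $R^1$. So $\overline{R}{}^1=R^1$, and $\overline{R}{}^*$ satisfies (PD) and (HI).

Conversely, suppose that $A^*$ satisfies (PD) and (HI). Choose a basis of $A^1$ containing $\omega$, and a graded surjection
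\[
P^*=\Sym(A^1)[z_1,\ldots,z_r]\longrightarrow A^*,\qquad\deg z_j=k_j\ge2.
\]
By (PD), we have $\overline{P}{}^*=A^*$. Let $U$ be a vector space with basis $u_{j,a}$ for $1\le j\le r$ and $1\le a\le k_j$. Embed $P^*$ in $\Sym(A^1\oplus U)$ by $z_j\mapsto\prod_au_{j,a}$, so that $P^*$ is spanned by monomials. Extend $\int$ by sending each $\omega^{d-2}u_{j,a}^2$ to $-\lambda$, and every other monomial of degree $d$ outside $P^*$ to zero. For the pairing $\int\omega^{d-2}xy$, the space $U$ is orthogonal to $A^1$, and it is negative definite when $\lambda$ is a large integer. Proposition \ref{Local} gives a smooth projective toric variety $X$ and a homomorphism $\Sym(A^1\oplus U)\to\mathrm{Alg}^*(X)$ that preserves $\int$ and makes $\omega$ ample. The image $R^*$ of $P^*$ satisfies $\overline{R}{}^*=\overline{P}{}^*$.
\end{proof}

\section{Lorentzian polynomials with toric models}\label{Lorentzian}

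We need two properties of a Lorentzian polynomial $f$ of degree $d$ on $\R^n$. Its coefficients are nonnegative, and the bilinear form $f(-,-,v_3,\ldots,v_d)$ has at most one positive eigenvalue for all nonnegative vectors $v_3,\ldots,v_d$ \cite[Section 2]{BH}.

Let $\omega=(1,\ldots,1)$, and let $\|\cdot\|$ be the maximum norm on $\R^n$. When fewer than $d$ arguments of $f$ are displayed in square brackets, the remaining arguments are equal to $\omega$.

\begin{lemma}\label{Estimate}
There is a constant $C$, depending only on $d$, with the following property. If $f$ is Lorentzian with $f(\omega)=1$, and $y\in\R^n$ satisfies $f[y]=0$, then
\[
\big|f[y,y,x_1,\ldots,x_k]\big|\le-C\,f[y,y]
\]
for all $0\le k\le d-2$ and all $x_1,\ldots,x_k\in\R^n$ of norm at most $1$.
\end{lemma}

\begin{proof}
The implied constants below depend only on $d$. Nonnegativity of the coefficients gives $|f(v_1,\ldots,v_d)|\le\|v_1\|\cdots\|v_d\|$. Put $Q=-f[y,y]$, which is nonnegative by the eigenvalue condition. Let $\alpha_k$ be the maximum of $|f[y,x_1,\ldots,x_k]|$ over vectors $x_j$ of norm at most $1$, so that $\alpha_0=0$. Assuming $\alpha_k^2=O(Q)$ for some $k\le d-2$, we prove the asserted inequality for $k$ and show that $\alpha_{k+1}^2=O(Q)$.

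Fix $x_1,\ldots,x_k$ of norm at most $1$. For $\sigma\in\{\pm1\}^k$, set
\[
B_\sigma(v,v')=f\big[v,v',\omega+\tfrac12\sigma_1x_1,\ldots,\omega+\tfrac12\sigma_kx_k\big].
\]
This form has at most one positive eigenvalue, and $B_\sigma(\omega,\omega)\ge2^{-k}$. Therefore
\[
B'_\sigma(v,v')=\frac{B_\sigma(v,\omega)B_\sigma(v',\omega)}{B_\sigma(\omega,\omega)}-B_\sigma(v,v')
\]
is positive semidefinite. We have $B_\sigma(y,\omega)^2=O(\alpha_k^2)=O(Q)$, and the average of $B_\sigma(y,y)$ over $\sigma$ is $-Q$. So the nonnegative numbers $B'_\sigma(y,y)$ have average $O(Q)$, and each of them is $O(Q)$. It follows that $B_\sigma(y,y)=O(Q)$. For $\|x\|\le1$ we have $B'_\sigma(x,x)=O(1)$, and the Cauchy--Schwarz inequality for $B'_\sigma$ gives $B_\sigma(y,x)=O(\sqrt Q)$. Both conclusions now follow from
\[
f[v,v',x_1,\ldots,x_k]=\sum_\sigma\sigma_1\cdots\sigma_k\,B_\sigma(v,v').\qedhere
\]
\end{proof}

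\begin{proof}[Proof of Theorem \ref{Universal}]
Take $m=n$ and a toric $W$ in Proposition \ref{Realize}, and let $T$ and $\eta$ be the resulting modification and constant. Let $\K=\Q$ if $f$ has rational coefficients, and $\K=\R$ otherwise. Write $f=\gamma g$ with $g(\omega)=1$, and put
\[
t_i=g[e_i]\in[0,1],\qquad h_i=e_i-t_i\omega,\qquad y=x_1h_1+\cdots+x_nh_n.
\]
Then $\|h_i\|\le1$ and $g[y]=0$. For a positive integer $\tau$, the form $F(t,x)=g(t\omega+y/\tau)$ has the shape required in Proposition \ref{Realize}, with
\begin{align*}
q(x)&=-\tbinom d2\,\tau^{-2}g[y,y],\\
P_c(e_{i_1},\ldots,e_{i_{c-2}},x,x)&=\tbinom dc\,\tau^{-c}g[y,y,h_{i_1},\ldots,h_{i_{c-2}}].
\end{align*}
The form $q$ is positive semidefinite, and $q(e_i)\le\binom d2\tau^{-2}$. By Lemma \ref{Estimate}, the second expression is at most $2^dC\tau^{-1}q(x)$ in absolute value. Thus \eqref{Small} holds for a value of $\tau$ independent of $f$, and we obtain $\varphi$ with $\int_T\varphi^d=\gamma F$.

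The classes $D_i=\varphi(\tau+t_i,\tau e_i)$ are ample, because $\tau\le\tau+t_i$. The linear map $(t,x)\mapsto t\omega+y/\tau$ sends $(\tau+t_i,\tau e_i)$ to $e_i+\tau\omega$. Hence
\[
\int_T\Big(\sum_{i=1}^nx_iD_i\Big)^d=f\Big(\sum_{i=1}^nx_i(e_i+\tau\omega)\Big).\qedhere
\]
\end{proof}

\section{Lefschetz algebras with prescribed intersection numbers}\label{Exact}

From now on we work over the complex numbers. The variety of Proposition \ref{Local} has many divisor classes outside $\varphi(V)$. We remove them by blowing up very general points on a curve and then contracting the curve. That such points keep line bundles from descending is a classical observation; see Hironaka's example in \cite[Example V.5.7.3]{Hartshorne}.

Let $W$ be a smooth projective variety of dimension $d$. The first lemma is a form of Weil's equivalence criterion \cite{Weil}, and we include a proof.

\begin{lemma}\label{Curve}
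Let $H=3H_0$, where $H_0$ is very ample on $W$. There is a smooth irreducible curve $C$, cut out transversely by $d-1$ members of $|H|$, such that every line bundle on $W$ that is trivial on $C$ is numerically trivial.
\end{lemma}

\begin{proof}
Let $S$ be a smooth surface cut out by $d-2$ general members of $|H|$, and let $\mathfrak d$ be the restriction of $|H|$ to $S$. The map $N^1(W)\to N^1(S)$ is injective by the Lefschetz hyperplane theorem, so it suffices to treat line bundles on $S$.

The singular members of $\mathfrak d$ form an irreducible proper closed subset. It contains every member that is not integral, because ample divisors are connected. The members singular at a given point $p$ define an embedding of $S\setminus\{p\}$, so a general one of them is integral by Bertini's theorem. Thus the non-integral members have codimension at least $2$ in $\mathfrak d$. Choose a general pencil $(C_s)_{s\in\PP^1}$ in $\mathfrak d$. All its members are integral. Let $U\subseteq\PP^1$ parametrize the smooth ones.

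Fix a class $\xi$ in the N\'eron--Severi group of $S$, and consider the closed set
\[
\big\{(s,L)\in U\times\Pic^\xi(S)\ \big|\ L\text{ is trivial on }C_s\big\}.
\]
If its image in $U$ is infinite, then it contains a curve that is finite over $U$, say of degree $e>0$. Taking tensor products along the general fibers of this curve gives a rational map $\PP^1\dashrightarrow\Pic^{e\xi}(S)$, which must be constant. Its value $L_0$ is trivial on a general $C_s$. On the blowup of the base points of the pencil, $L_0$ is therefore represented by a divisor supported in fibers. As the fibers are integral, $L_0$ is a multiple of the class of a fiber. It has degree zero on an exceptional curve, which is a section, so $L_0$ is trivial and $e\xi=0$.

Each of the countably many non-torsion classes $\xi$ thus excludes only finitely many $s$. We take $C=C_s$ for any other $s\in U$.
\end{proof}

\begin{lemma}\label{Points}
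Let $C\subseteq W$ be a smooth irreducible curve whose genus exceeds $\dim\Pic^0(W)$, and let $L_1,\ldots,L_n$ be very ample on $W$. There are members of $|L_1|,\ldots,|L_n|$ that meet $C$ transversely in pairwise disjoint sets $\Gamma_1,\ldots,\Gamma_n$ with the following property. If
\[
\mathcal{O}_C\Big(\sum_{p\in\Gamma_1\cup\cdots\cup\Gamma_n}a_p\,p\Big)
\]
is the restriction of a line bundle on $W$, then $a_p$ is constant on each $\Gamma_i$.
\end{lemma}

\begin{proof}
Let $P$ be the quotient of $\Pic(C)$ by the image of $\Pic^0(W)$. Its identity component $P^0$ is a nonzero abelian variety, and the image $\Lambda$ of $\Pic(W)$ in $P$ is countable.

Let $\Sigma_i$ parametrize the members of $|L_i|$ transverse to $C$, together with an ordering of the intersection points. It is irreducible, because the monodromy group of the hyperplane sections of $C$ is the full symmetric group \cite[Chapter III, \S1]{ACGH}. Recording two of the points gives a dominant map $\Sigma_i\to C\times C$. Indeed, the triples consisting of two distinct points of $C$ and a member of $|L_i|$ through both form a projective bundle over the complement of the diagonal, and transversality is a nonempty open condition on this bundle.

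Fix $\lambda\in\Lambda$, and fix integers $a_p$ indexed by the labels of the points, with $a_{p'}\ne a_{p''}$ for two labels in the same $\Gamma_i$. The equation $\sum a_pp=\lambda$ in $P$ defines a closed subset of $\prod_i\Sigma_i$. Suppose that it holds everywhere. Exchanging the two labels and subtracting, we get
\[
(a_{p'}-a_{p''})(p'-p'')=0\quad\text{for all }(p',p'')\in C\times C.
\]
The difference map $C\times C\to P^0$ then has finite image, so it is zero. This is impossible, since its image generates $P^0$. Hence a very general point of $\prod_i\Sigma_i$ satisfies none of these countably many equations.
\end{proof}

\begin{proposition}\label{Contract}
Let $D_1,\ldots,D_n\in N^1(W)$ be ample, and let $D$ be their sum. Let $\mu$ be a positive rational number such that every $D_i-\mu D$ is ample. There is a normal projective variety $X$, birational to $W$ and smooth outside one point, and a basis $B_1,\ldots,B_n$ of $N^1(X)$ whose sum is ample, such that
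\[
\int_X\Big(\sum_{i=1}^nx_iB_i\Big)^d=\int_W\Big(\sum_{i=1}^nx_iD_i\Big)^d-\mu^{d-1}\sum_{i=1}^nx_i^d\int_WD_iD^{d-1}.
\]
\end{proposition}

\begin{proof}
Represent the $D_i$ by $\Q$-divisors, and put $L_i=kD_i$ and $H=k\mu D$. For $k$ large and divisible, the divisors $L_i$, $L_i-H$, and $H/3$ are very ample, and the curve $C$ of Lemma \ref{Curve} has genus greater than $\dim\Pic^0(W)$. Choose the $\Gamma_i$ as in Lemma \ref{Points}, and let $\widetilde W$ be the blowup of $W$ along their union. Write $E_p$ for the exceptional divisor over $p$, write $\widetilde C$ for the strict transform of $C$, and put
\[
M_i=L_i-\sum_{p\in\Gamma_i}E_p.
\]
The scheme $\Gamma_i$ is cut out by $d-1$ sections of $H$ and one section of $L_i$. As $L_i-H$ is globally generated, so is $M_i$. Note that $M_i$ is trivial on $\widetilde C$.

We claim that $\widetilde C$ is the only irreducible curve on which all the $M_i$ have degree zero. If $p\in\Gamma_i$, then $M_i$ is ample on $E_p$. Let $C'\ne\widetilde C$ be an irreducible curve that lies in no $E_p$. One of the members of $|H|$ defining $C$ has strict transform not containing $C'$. Hence $(H-\sum_pE_p)\cdot C'\ge0$, and
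\[
M_1\cdot C'\ge(L_1-H)\cdot C'>0.
\]
This proves the claim.

Let $\pi:\widetilde W\to X$ be the Stein factorization of the product of the morphisms given by the $|M_i|$. Then $X$ is normal and projective, and $\pi$ contracts $\widetilde C$ to a point and is an isomorphism elsewhere. We have $M_i=k\,\pi^*B_i$ for classes $B_i\in N^1(X)$ whose sum is ample. Restriction to the $E_p$ shows that the $B_i$ are linearly independent. The formula in the statement follows from
\[
\int(-E_p)^d=-1\quad\text{and}\quad|\Gamma_i|=\int_WL_iH^{d-1}=k^d\mu^{d-1}\int_WD_iD^{d-1}.
\]

It remains to see that the $B_i$ span $N^1(X)$. The pullback of a line bundle on $X$ has the form $L-\sum_pa_pE_p$, with $L\in\Pic(W)$. It is trivial on $\widetilde C$, so $L|_C\simeq\mathcal{O}_C(\sum_pa_pp)$. By Lemma \ref{Points}, the coefficient $a_p$ takes a constant value $a_i$ on $\Gamma_i$. Then $L-\sum_ia_iL_i$ is trivial on $C$, and it is numerically trivial by Lemma \ref{Curve}. So the pullback is numerically equivalent to $\sum_ia_iM_i$. Since $\pi^*$ is injective on $N^1(X)$, the proof is complete.
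\end{proof}

The correction term in Proposition \ref{Contract} is a linear function of the intersection numbers of the $D_i$. This allows us to compensate for it in advance.

\begin{proof}[Proof of Theorem \ref{Main}]
It is immediate that (3) implies (1).

Assume (1). Property (PD) holds by definition, and we recall why (HI) holds without a smoothness assumption. Let $\omega$ be ample, and suppose that $D\in N^1(X)$ satisfies $\int\omega^{d-1}D=0$ and $\int\omega^{d-2}D^2\ge0$. We must show that $D\cdot C=0$ for every irreducible curve $C\subseteq X$. By Bertini's theorem, $d-2$ general hypersurfaces of large degree through $C$ cut out an irreducible surface $S\supseteq C$, whose class is a positive multiple of $\omega^{d-2}$. The Hodge index theorem on a resolution of $S$ shows that $D$ is numerically trivial on $S$. This proves (2).

Assume (2). Put $V=A^1$ and $F(v)=\int v^d$, so that $F$ satisfies (HI) at $\omega$. Let $W$ and $\Omega$ be the variety and the cone given by Proposition \ref{Local}, with $W$ birational to $Y$. Choose a basis $v_1,\ldots,v_n$ of $V$ with sum $\omega$, so close to $\omega/n$ that every $v_i$ lies in $\Omega$. Let $x_1,\ldots,x_n$ be the dual coordinates, and consider the linear operator on forms of degree $d$
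\[
G\longmapsto G-\mu^{d-1}\sum_{i=1}^nG(v_i,\omega,\ldots,\omega)\,x_i^d.
\]
It tends to the identity as $\mu\to0$. For a small positive rational $\mu$, the form $F$ is therefore the image of a rational form $G$ to which Proposition \ref{Local} applies, and every $v_i-\mu\omega$ lies in $\Omega$.

Let $\varphi:V\to N^1(W)$ realize $G$, and apply Proposition \ref{Contract} to $D_i=\varphi(v_i)$. We obtain $X$ and an isomorphism
\[
V\longrightarrow N^1(X),\qquad v_i\longmapsto B_i,
\]
which identifies $F$ with the intersection form and makes $\omega$ ample. Both $A^*$ and $\overline{L}{}^*(X)$ are the quotient of $\Sym(V)$ by the radical of the pairing defined by $F$. This proves (3).
\end{proof}

\section{Lefschetz algebras without smooth models}\label{Sharp}

On a smooth variety, the Lefschetz $(1,1)$ theorem lets one more Hodge--Riemann relation pass to the Lefschetz algebra. Consider the form
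\[
F(t,x,y)=t^d-t^{d-2}(x^2+y^2).
\]
It satisfies (HI) at $(1,0,0)$. By Theorem \ref{Main}, it is the intersection form of a normal projective variety with at most one singular point.

\begin{proposition}\label{NoSmooth}
If $d\ge4$, then $F$ is not the intersection form of a smooth complex projective variety.
\end{proposition}

\begin{proof}
Suppose that $X$ is smooth and that $\omega,\alpha,\beta$ is a basis of $N^1(X)$ with
\[
\int_X(t\omega+x\alpha+y\beta)^d=F(t,x,y).
\]
Fix an ample class $\xi$, and consider the pairing $Q(z,z')=\int_X\xi^{d-4}zz'$ on $L^2(X)$. By \cite[Lemma 3]{HW}, we have $L^{d-1}(X)=\xi^{d-2}L^1(X)$. It follows that $L^2(X)$ is the orthogonal sum of $\xi L^1(X)$ and a space of primitive classes. By the Hodge--Riemann relations, $Q$ has signature $(1,2)$ on the first summand and is positive definite on the second. So $Q$ has exactly two negative eigenvalues.

Let $t$ be the coefficient of $\omega$ in $\xi$, and let $U$ be the span of $\alpha$ and $\beta$. Since $\int_X\xi^d>0$, we have $t\ne0$. Every intersection number with three factors from $U$ vanishes. Hence, for nonzero $u\in U$,
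\[
\int_X\xi^{d-2}u^2=t^{d-2}\int_X\omega^{d-2}u^2,\qquad Q(\omega u,\omega u)=t^{d-4}\int_X\omega^{d-2}u^2,
\]
and $\int_X\omega^{d-2}u^2<0$. The first equality and the Hodge index theorem force $t^{d-2}>0$. The second then shows that $Q$ is negative definite on the plane $\omega U$.

The class $\alpha^2$ is isotropic and orthogonal to $\omega U$. It is not in the radical of $Q$, because $Q(\alpha^2,\omega^2)=Q(\omega\alpha,\omega\alpha)\ne0$. So $Q$ is indefinite on the orthogonal complement of $\omega U$, and it has at least three negative eigenvalues. This is a contradiction.
\end{proof}

\begin{thebibliography}{HHMWW}

\bibitem[AHK]{AHK} K. Adiprasito, J. Huh, and E. Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

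\bibitem[AM]{AM} A. Ayzenberg and M. Masuda, \emph{Volume polynomials and duality algebras of multi-fans}, arXiv:1509.03008.

\bibitem[BH]{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem[Ful]{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Har]{Hartshorne} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Hei]{Heine} R. Heine, \emph{Der Wertvorrat der gemischten Inhalte von zwei, drei und vier ebenen Eibereichen}, Math. Ann. \textbf{115} (1938), 115--129.

\bibitem[HHMWW]{HHMWW} D. Huang, J. Huh, M. Micha{\l}ek, B. Wang, and S. Wang, \emph{Realizations of homology classes and projection areas}, arXiv:2505.08881.

\bibitem[Huh]{Huh} J. Huh, \emph{Volume polynomials}, arXiv:2601.13249.

\bibitem[HMWX]{HMWX} J. Huh, M. Micha{\l}ek, B. Wang, and J. Xiao, \emph{Correlation inequalities for volume polynomials}, arXiv:2610.34562.

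\bibitem[HW]{HW} J. Huh and B. Wang, \emph{Lefschetz classes on projective varieties}, arXiv:1609.08808.

\bibitem[Kav]{Kaveh} K. Kaveh, \emph{Note on cohomology rings of spherical varieties and volume polynomial}, J. Lie Theory \textbf{21} (2011), 263--283.

\bibitem[Men]{Menges} A. Menges, \emph{Comparing the sets of volume polynomials and Lorentzian polynomials}, preprint, 2023.

\bibitem[OV]{OV} C. Okonek and A. Van de Ven, \emph{Cubic forms and complex $3$-folds}, Enseign. Math. (2) \textbf{41} (1995), 297--333.

\bibitem[She]{Shephard} G. C. Shephard, \emph{Inequalities between mixed volumes of convex sets}, Mathematika \textbf{7} (1960), 125--138.

\bibitem[Vau]{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood method}, second edition, Cambridge University Press, 1997.

\bibitem[Wei]{Weil} A. Weil, \emph{Sur les crit\`eres d'\'equivalence en g\'eom\'etrie alg\'ebrique}, Math. Ann. \textbf{128} (1954), 95--127.

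\bibitem[Zen]{Zeng} X. Zeng, \emph{Inequalities for intersection numbers from Hodge--Riemann relations}, arXiv:2611.17841.

\end{thebibliography}

\end{document}
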